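\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Binary Search for Two Targets in Graphs, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In binary search in a graph, a query at a vertex reveals the first edge of a
shortest path to a hidden target. Deligkas, Mertzios, and Spirakis
[\emph{Algorithmica}, 2019] studied the version with two targets, where every
query directs to the first target with a constant probability
$p_1>\frac12$ and to the second one otherwise. Their main theorem for this
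model states that, if ties between correct responses are broken uniformly at
random and the first target is known, then $O(\Delta\log^2 n)$ queries detect
the second target with high probability in any graph with $n$ vertices and
maximum degree $\Delta$. In this paper we give a shorter proof, which also
yields the optimal bound $O(\log n)$. We score every candidate by its agreement
with the response, minus the agreement that the known target is expected to
cause. The analysis then consists of the halving property of medians, the
computation of one expectation, and Markov's inequality. We also give a short
proof of the guarantee for the original algorithm.

\medskip
\noindent\textbf{Keywords:} binary search, graph, multiple targets, biased
query, multiplicative weights.
\end{abstract}

\section{Introduction}

Binary search finds a target in a path with $n$ vertices using $\log n$
queries, because the response at the middle candidate rules out half of the
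candidates. Emamjomeh-Zadeh, Kempe, and Singhal~\cite{EKS16} showed that this
bound holds in every connected graph, if a query returns a neighbor on a
shortest path to the target. The role of the middle vertex is then played by a
``median'', which minimizes the total distance to the candidates.

The same authors allowed each response to be wrong with a probability smaller
than $\frac12$. Since no candidate can now be discarded with certainty, they
keep a weight on every vertex, query a weighted median, and update the weights
multiplicatively. This method was simplified and sharpened by Dereniowski,
Tiegel, Uzna\'nski, and Wolleb-Graf~\cite{DTUW19} and by Dereniowski,
{\L}ukasiewicz, and Uzna\'nski~\cite{DLU20,DLU21}. All these results need a
majority of correct responses.

Another kind of uncertainty arises when there are several targets and each
response concerns a randomly chosen one. Braverman and Oshri~\cite{BO13}
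obtained tight bounds for equally likely targets in a linear order. For graphs
the problem was introduced by Deligkas, Mertzios, and Spirakis~\cite{DMS19}.
Their \emph{biased} queries direct to a target $t_1$ with probability
$p_1>\frac12$ and to a target $t_2$ with probability $p_2=1-p_1$. As they
observed, noisy search finds $t_1$ with $O(\log n)$ queries. The difficulty lies
with $t_2$, since most responses may lead away from it. Their main theorem on
biased queries~\cite[Theorem~6]{DMS19} assumes that the correct responses for
the chosen target are equally likely. It states that, given $t_1$, their
algorithm detects $t_2$ with $O(\Delta\log^2 n)$ queries and with probability at
least $(1-\frac2n)^{O(\log n)}$.

That algorithm repeats every query $\Theta(\Delta\log n)$ times, in order to
identify one neighbor that leads to $t_2$. It chooses this neighbor by one of
two rules, depending on whether some response leads away from $t_1$. The proof
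separates the frequencies of correct and incorrect neighbors by an upper and a
lower Chernoff bound, takes a union bound over the neighbors, and accumulates
the errors over the rounds. We are not aware of another proof of this theorem.

\subsection{Our contribution}

Our starting point is that the search never has to identify a neighbor that
leads to $t_2$. Since $t_1$ is known, we can compute for every candidate the
probability that a query chooses $t_1$ and returns a direction to that
candidate. Once this quantity is subtracted from the candidate's score, a query
behaves in expectation like a noiseless query for $t_2$, scaled by $p_2$.

In Section~\ref{sec:new} we turn this observation into an algorithm with one
query per iteration and a single update rule. Its analysis has no frequency
comparisons, no union bound, and no conditioning on which rule was applied, and
the degrees of the vertices do not enter it. The result,
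Theorem~\ref{thm:main}, is that $O(\log n)$ queries detect $t_2$ with
probability at least $1-\frac1n$. This improves both the number of queries and
the success probability of~\cite[Theorem~6]{DMS19}. As there, the edges may have
arbitrary positive lengths and the medians may be approximate. Moreover, $p_1$
may be any constant below $1$, and the responses that direct to $t_2$ may be
chosen adversarially. Deligkas et al.\ asked whether the factor $\Delta$ is
needed and whether $O(\log n)$ queries are achievable;
Theorem~\ref{thm:main} answers both questions for equiprobable responses.

The complete proof consists of Lemmas~\ref{lem:median} and~\ref{lem:drift} and
three further sentences. Since~\cite[Theorem~6]{DMS19} is phrased as a statement
about one particular algorithm, we also prove it in that literal form in
Section~\ref{sec:old}. Sections~\ref{sec:new} and~\ref{sec:old} do not depend on
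each other.

The individual tools that we use are known. Lemma~\ref{lem:median} and its proof
are due to~\cite{EKS16}; the formulation with approximate medians is
from~\cite{DMS19}, and weighted versions appear in~\cite{EK17,DLU20}. Measuring
progress by the weight outside the target goes back to Burnashev and
Zigangirov~\cite{BZ74} and is central to~\cite{DLU21}. The exponential update
and its quadratic estimate are standard~\cite{AHK12}. Removing known noise from
a score in expectation is the ``method of unbiased estimators'' in learning
with noisy labels~\cite{NDRT13}. What we add is the observation that this
correction reduces the search for the second target to the halving property of
a median.

\subsection{Our Model and Notation}

We follow the notation of~\cite{DMS19}. Let $G=(V,E)$ be a known connected
undirected graph with $n\ge2$ vertices, maximum degree $\Delta$, positive edge
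lengths $w$, and shortest-path distance $d$. We write $\log$ for the binary
logarithm and $N(v)$ for the set of neighbors of $v$. For $u\in N(v)$ let
\[
N(v,u)=\{x\in V: d(v,x)=w(vu)+d(u,x)\}.
\]
We encode the response ``$v$ is a target'' by the vertex $v$ itself, and
accordingly we set $N(v,v)=\{v\}$. The correct responses at $v$ for a target at
$x$ form the set
\[
E_x(v)=\{u\in N(v)\cup\{v\}: x\in N(v,u)\}.
\]
Thus $E_v(v)=\{v\}$, while $E_x(v)$ is a nonempty subset of $N(v)$ for
$x\ne v$.

There are two fixed targets $t_1,t_2\in V$ and two known probabilities
$p_1,p_2>0$ with $p_1+p_2=1$. A \emph{query} at $v$ chooses $t_i$ with
probability $p_i$, independently of the past, and returns a vertex of
$E_{t_i}(v)$ without disclosing $i$. We say that the responses for $t_i$ are
\emph{equiprobable} if this vertex is uniform in $E_{t_i}(v)$, given the past
and the choice of $t_i$. Otherwise it may be selected by an adversary who knows
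the targets and the entire past.

\section{Detecting a Unique Target}

In this section we recall the one fact about graphs that we need, and we include
its proof. For weights $\mu:V\to\mathbb{R}_{\ge0}$ and $X\subseteq V$ we write
$\mu(X)=\sum_{x\in X}\mu(x)$. Throughout the paper $0\le\varepsilon<1$ is fixed;
exact medians correspond to $\varepsilon=0$.

\begin{definition}
Let $\Gamma_\mu(v)=\max\{\mu(N(v,u)):u\in N(v)\}$. A vertex $v$ is a
\emph{$(1+\varepsilon)$-median} of $\mu$ if
$\Gamma_\mu(v)\le(1+\varepsilon)\min_{z\in V}\Gamma_\mu(z)$. A
$(1+\varepsilon)$-median of a set $S\subseteq V$ is a $(1+\varepsilon)$-median
of its indicator function.
\end{definition}

\begin{lemma}[\cite{EKS16,DMS19}]
\label{lem:median}
If $v$ is a $(1+\varepsilon)$-median of $\mu$, then
$\mu(N(v,u))\le\frac{1+\varepsilon}{2}\,\mu(V)$ for every $u\in N(v)$.
\end{lemma}

\begin{proof}
Let $z$ minimize $\Phi(z)=\sum_{x\in V}\mu(x)d(z,x)$ and let $y\in N(z)$. Moving
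from $z$ to $y$ decreases the distance to every vertex of $N(z,y)$ by $w(zy)$,
and increases every other distance by at most $w(zy)$. Hence
\[
0\le\Phi(y)-\Phi(z)\le w(zy)\bigl(\mu(V)-2\mu(N(z,y))\bigr).
\]
Therefore $\Gamma_\mu(z)\le\frac12\mu(V)$, and so
$\Gamma_\mu(v)\le\frac{1+\varepsilon}{2}\mu(V)$.
\end{proof}

The next corollary will be used only in Section~\ref{sec:old}. When there is a
unique target and $u$ is the response at $v$, the update below never discards
the target, and we recover~\cite[Theorem~4]{DMS19}.

\begin{corollary}
\label{cor:rounds}
Start with $S=V$ and, while $|S|>1$, replace $S$ by $S\cap N(v,u)$, where $v$ is
a $(1+\varepsilon)$-median of $S$ and $u\in N(v)\cup\{v\}$ is arbitrary. Then
at most $K=\frac{\log n}{1-\log(1+\varepsilon)}$ updates are made.
\end{corollary}

\begin{proof}
Each update multiplies $|S|$ by at most $\rho=\frac{1+\varepsilon}{2}$. This
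follows from Lemma~\ref{lem:median} if $u\ne v$, and from $|S|\ge2$ if $u=v$. If
a $k$th update is made, then $n\rho^{k-1}\ge2$. Thus $n\rho^k\ge1$, which means
that $k\le K$.
\end{proof}

\section{Detecting Two Targets}

From now on $t_1$ is given and our aim is to detect $t_2$.

\subsection{A Logarithmic Upper Bound for Biased Queries}
\label{sec:new}

Algorithm~\ref{alg:main} keeps a positive weight $\mu(x)$ on every vertex $x$,
and in each iteration it queries an approximate median of these weights once. A
vertex earns one point if the response leads to it. From this we subtract the
probability that the query chooses $t_1$ and gives that vertex a point. The
weights grow exponentially with the resulting scores, and at the end we return
a heaviest vertex.

\begin{algorithm}[htb]
\caption{Given $t_1$, find $t_2$ with error probability at most $\delta$}
\label{alg:main}
\begin{algorithmic}[1]
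\STATE $\eta\leftarrow(1-\varepsilon)p_2/16$; \
       $m\leftarrow\lceil\ln(n/\delta)/(4\eta^2)\rceil$; \
       $\mu(x)\leftarrow1$ for every $x\in V$
\FOR{$m$ iterations}
  \STATE Query a $(1+\varepsilon)$-median $v$ of $\mu$; let $u$ be the response
  \FOR{every $x\in V$}
    \STATE $s(x)\leftarrow\mathbf{1}[u\in E_x(v)]
           -p_1\dfrac{|E_x(v)\cap E_{t_1}(v)|}{|E_{t_1}(v)|}$; \quad
           $\mu(x)\leftarrow\mu(x)\,e^{\eta s(x)}$
  \ENDFOR
\ENDFOR
\RETURN a vertex of maximum weight
\end{algorithmic}
\end{algorithm}

We measure the progress of the algorithm by the ratio
$R=\mu(V\setminus\{t_2\})/\mu(t_2)$.

\begin{lemma}
\label{lem:drift}
Assume that the responses for $t_1$ are equiprobable. Condition on everything
that happened before some iteration of Algorithm~\ref{alg:main}, and let $R$ and
$R'$ be the ratios before and after this iteration. Then
$\Ex[R']\le(1-4\eta^2)R$.
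\end{lemma}

\begin{proof}
Let $\mu$ be the weights before the iteration, let $v$ be the queried vertex,
and let $W=\mu(V\setminus\{t_2\})$. Let $u_2$ be distributed as the response
given that the query chooses $t_2$. The term subtracted in $s(x)$ is exactly the
probability that the query chooses $t_1$ and returns a vertex of $E_x(v)$. Hence
\begin{equation}
\label{eq:score}
\Ex[s(x)]=p_2\Pr[x\in N(v,u_2)]\quad\text{for every }x\in V,
\end{equation}
and in particular $\Ex[s(t_2)]=p_2$. Every possible value of $u_2$ satisfies
$\mu(V\setminus N(v,u_2))\ge\frac{1-\varepsilon}{2}W$. Indeed, this follows from
Lemma~\ref{lem:median} if $v\ne t_2$, and the left-hand side equals $W$ if
$v=t_2$. Thus \eqref{eq:score} gives
\begin{equation}
\label{eq:drift}
\sum_{x\ne t_2}\mu(x)\,\Ex[s(x)-s(t_2)]
=-p_2\,\Ex\bigl[\mu(V\setminus N(v,u_2))\bigr]\le-8\eta W.
\end{equation}
All scores lie in $[-1,1]$, so $|\eta(s(x)-s(t_2))|\le2\eta\le1$. Since
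$e^z\le1+z+z^2$ for $|z|\le1$, we conclude from \eqref{eq:drift} that
\[
\Ex[R']=\sum_{x\ne t_2}\frac{\mu(x)}{\mu(t_2)}\,
\Ex\bigl[e^{\eta(s(x)-s(t_2))}\bigr]
\le\frac{W-8\eta^2W+4\eta^2W}{\mu(t_2)}=(1-4\eta^2)R,
\]
as claimed.
\end{proof}

The main theorem now follows at once.

\begin{theorem}
\label{thm:main}
Let $0<\delta<1$ and assume that the responses for $t_1$ are equiprobable; the
responses for $t_2$ may be equiprobable or adversarial. Given $t_1$,
Algorithm~\ref{alg:main} returns $t_2$ with probability at least $1-\delta$
after
\[
\left\lceil\frac{64\,\ln(n/\delta)}{(1-\varepsilon)^2\,p_2^2}\right\rceil
\]
queries. In particular, for constant $p_1<1$ and $\varepsilon<1$, it detects
$t_2$ with $O(\log n)$ queries and with probability at least $1-\frac1n$.
\end{theorem}

\begin{proof}
The displayed number is $m$, and initially $R=n-1$. By Lemma~\ref{lem:drift},
the final ratio has expectation at most
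$n(1-4\eta^2)^m\le ne^{-4\eta^2m}\le\delta$. If the algorithm returns a vertex
other than $t_2$, then the final ratio is at least $1$, and by Markov's
inequality this has probability at most $\delta$.
\end{proof}

The order $\log n$ cannot be improved. In a path a query has at most three
possible responses, so an algorithm with $m$ queries has at most $3^m$ possible
outputs once its own random choices are fixed. If $t_2$ is uniform in
$V\setminus\{t_1\}$, such an algorithm succeeds with probability at most
$3^m/(n-1)$.

\subsection{The Upper Bound for the Original Algorithm}
\label{sec:old}

In this section we prove the guarantee for the algorithm of Deligkas et al.\
itself. That algorithm runs the process of Corollary~\ref{cor:rounds} and
returns the vertex that remains in $S$. To choose $u$ in a round, it queries the
approximate median $v$ a total of $\ell=\lceil c\Delta\log n\rceil$ times, where
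$c=\frac{7(1+p_1)^2}{p_1p_2^2}$. It lets $u$ be a response outside $E_{t_1}(v)$
if there is one, and a most frequent response otherwise. Instead of estimating
each frequency separately, we compare two frequencies directly, by the usual
exponential-moment argument.

\begin{theorem}[{\cite[Theorem~6]{DMS19}}]
\label{thm:old}
Let $\frac12<p_1<1$ be constant and let the responses for both targets be
equiprobable. Given $t_1$, the above algorithm makes $O(\Delta\log^2n)$ queries
and returns $t_2$ with probability at least
$(1-n^{-6})^K\ge(1-\frac2n)^K$, where $K=O(\log n)$ is as in
Corollary~\ref{cor:rounds}.
\end{theorem}

\begin{proof}
There are at most $K$ rounds of $\ell$ queries each. Fix a round, condition on
the past, and write $A=E_{t_1}(v)$ and $B=E_{t_2}(v)$. The round does not
discard $t_2$ if $u\in B$, so it suffices to show that
$\Pr[u\notin B]\le n^{-6}$. Note that $\ell p_2^2/\Delta\ge28\ln n$, since
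$(1+p_1)^2\ge4p_1$.

Suppose first that there is a vertex $b\in B\setminus A$. Every response outside
$A$ lies in $B$, so $u\notin B$ only if $b$ is never returned. This has
probability at most $(1-p_2/\Delta)^\ell\le n^{-6}$.

Suppose now that $B\subseteq A$, so that all responses lie in $A$. Fix $b\in B$
and put $r=\sqrt{p_1}$. A query returns $b$ with probability at least $1/|A|$,
and it returns any given $a\in A\setminus B$ with probability $r^2/|A|$. Assign
to each query the factor $1/r$ if it returns $a$, the factor $r$ if it returns
$b$, and the factor $1$ otherwise. These factors are independent, and each has
mean at most
\[
1+\frac{(1/r-1)r^2-(1-r)}{|A|}=1-\frac{(1-r)^2}{|A|}
\le1-\frac{p_2^2}{4\Delta},
\]
because $1-r=p_2/(1+r)$. If $u=a$, then $a$ is returned at least as often as
$b$, and so the product of the factors is at least $1$. By Markov's inequality,
$\Pr[u=a]\le e^{-\ell p_2^2/(4\Delta)}\le n^{-7}$. Summing over
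$a\in A\setminus B$ completes the proof.
\end{proof}

\section{Conclusions}

Once the expected contribution of the known target is subtracted from the
scores, the second target can be detected by an ordinary weighted binary search.
This gives a short proof of the two-target theorem of~\cite{DMS19}, with the
optimal number $O(\log n)$ of queries.

Equation~\eqref{eq:score} is the only place where we use the assumption on
$t_1$. It needs only that $p_1$ and the distribution of the responses for $t_1$
are known. Hence, with the subtracted term adjusted accordingly, the same proof
finds a target under any known noise distribution of any constant rate below
$1$. The argument does not apply when the responses for $t_1$ are also
adversarial, and we leave open the question of~\cite{DMS19} on the number of
queries needed in that case.

\begin{thebibliography}{99}

\bibitem{AHK12}
S.~Arora, E.~Hazan, and S.~Kale.
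The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory of Computing}, 8:121--164, 2012.

\bibitem{BO13}
M.~Braverman and G.~Oshri.
Search using queries on indistinguishable items.
arXiv:1302.0892, 2013.

\bibitem{BZ74}
M.~V. Burnashev and K.~Sh. Zigangirov.
An interval estimation problem for controlled observations.
\emph{Problemy Peredachi Informatsii}, 10(3):51--61, 1974.

\bibitem{DMS19}
A.~Deligkas, G.~B. Mertzios, and P.~G. Spirakis.
Binary search in graphs revisited.
\emph{Algorithmica}, 81(5):1757--1780, 2019.
Theorem numbers refer to arXiv:1702.08899.

\bibitem{DLU20}
D.~Dereniowski, A.~{\L}ukasiewicz, and P.~Uzna\'nski.
An efficient noisy binary search in graphs via median approximation.
arXiv:2005.00144, 2020.

\bibitem{DLU21}
D.~Dereniowski, A.~{\L}ukasiewicz, and P.~Uzna\'nski.
Noisy (binary) searching: simple, fast and correct.
arXiv:2107.05753, 2021.

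\bibitem{DTUW19}
D.~Dereniowski, S.~Tiegel, P.~Uzna\'nski, and D.~Wolleb-Graf.
A framework for searching in graphs in the presence of errors.
In \emph{SOSA}, 2019. arXiv:1804.02075.

\bibitem{EK17}
E.~Emamjomeh-Zadeh and D.~Kempe.
A general framework for robust interactive learning.
In \emph{NIPS}, 2017. arXiv:1710.05422.

\bibitem{EKS16}
E.~Emamjomeh-Zadeh, D.~Kempe, and V.~Singhal.
Deterministic and probabilistic binary search in graphs.
In \emph{STOC}, pages 519--532, 2016.

\bibitem{NDRT13}
N.~Natarajan, I.~S. Dhillon, P.~Ravikumar, and A.~Tewari.
Learning with noisy labels.
In \emph{NIPS}, pages 1196--1204, 2013.

\end{thebibliography}

\end{document}
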